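\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1truein]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ssat}{\mathrm{ssat}}
\newcommand{\E}{\mathbb{E}}

\title{Saturation and semisaturation in the hypercube:\\ an asymptotic separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A spanning subgraph of the hypercube $Q_n$ is $Q_m$-semisaturated if adding any missing edge of $Q_n$ creates a new copy of $Q_m$. It is $Q_m$-saturated if, in addition, it contains no copy of $Q_m$. Let $\ssat(Q_n,Q_m)$ and $\sat(Q_n,Q_m)$ be the smallest sizes of such graphs. Johnson and Pinto asked whether these two numbers coincide for $m=2$ and, if not, whether they differ asymptotically. We prove that they do differ: $\ssat(Q_n,Q_2)=(3+o(1))2^n$, whereas $\sat(Q_n,Q_2)/2^n$ lies between $1+2\sqrt2-o(1)$ and $9/2+o(1)$. The previous general bounds on the latter ratio were $3/2-o(1)$ and $10$. We also prove that $\ssat(Q_n,Q_3)=(6+o(1))2^n$ and obtain the same separation for $m=3$. Finally, we show that the constant $9/2$ cannot be lowered unless large hypercubes $Q_k$ have $4$-cycle-free subgraphs of average degree at least $(1/2+c)k$ for some fixed $c>0$.
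\end{abstract}

\section{Introduction}
\label{sc:intro}

The {\it hypercube} $Q_n$ is the graph on $\mathbb{F}_2^n$ whose edges are the pairs $\{x,x+e_i\}$, where $e_1,\ldots,e_n$ is the standard basis. We call $i$ the {\it direction} of such an edge. A spanning subgraph $G\subset Q_n$ is {\it $Q_m$-semisaturated} if every edge $f\in E(Q_n)\setminus E(G)$ belongs to a copy of $Q_m$ in $G\cup\{f\}$. It is {\it $Q_m$-saturated} if it is also $Q_m$-free. The minimum numbers of edges in such graphs are the {\it semisaturation number} $\ssat(Q_n,Q_m)$ and the {\it saturation number} $\sat(Q_n,Q_m)$. Clearly, $\ssat(Q_n,Q_m)\leq\sat(Q_n,Q_m)$. Throughout the paper, $m$ is fixed and $n\to\infty$.

Saturation numbers in complete graphs go back to Erd\H{o}s, Hajnal and Moon~\cite{EHM}. In the hypercube, the basic case is the $4$-cycle $Q_2$. Choi and Guan~\cite{CG} constructed $Q_2$-saturated graphs with at most $(1/4+o(1))|E(Q_n)|$ edges. Johnson and Pinto~\cite{JP} found the right order of magnitude:
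\begin{equation}
 \left(\frac32-o(1)\right)2^n\leq\ssat(Q_n,Q_2)\leq\sat(Q_n,Q_2)\leq 10\cdot 2^n.
\label{eq:JP}
\end{equation}
Their constructions use Hamming codes and give smaller constants for special values of $n$. For general $m$, they proved that $\ssat(Q_n,Q_m)$ is at least $\left(\frac{m+1}{2}-o(1)\right)2^n$ and at most $O(2^n)$. Morrison, Noel and Scott~\cite{MNS} then showed that $\sat(Q_n,Q_m)=O(2^n)$ as well, and asked whether $\sat(Q_n,Q_m)/2^n$ converges.

The lower bound in (\ref{eq:JP}) makes no use of $Q_2$-freeness. Johnson and Pinto~\cite{JP} asked whether $\sat(Q_n,Q_2)=\ssat(Q_n,Q_2)$, at least for large $n$, and, if not, whether the two numbers are separated asymptotically. We answer this question. The first step is to find the asymptotics of the semisaturation number.

\begin{theorem}
$\ssat(Q_n,Q_2)=(3+o(1))2^n$ and $\ssat(Q_n,Q_3)=(6+o(1))2^n$.
\label{th:ssat}
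\end{theorem}

The new part of this theorem is the lower bound. The upper bound comes from the construction in~\cite{JP}, with Hamming codes replaced by the covering codes of Kabatyanskii and Panchenko~\cite{KP}. Our main result shows that saturated graphs need substantially more edges, and also improves the upper bound in (\ref{eq:JP}).

\begin{theorem}
We have
$$
 \left(1+2\sqrt2-o(1)\right)2^n\leq\sat(Q_n,Q_2)\leq\left(\frac92+o(1)\right)2^n.
$$
Moreover, $\sat(Q_n,Q_3)\geq 6.09\cdot 2^n$ for all sufficiently large $n$.
\label{th:sat}
\end{theorem}

Since $1+2\sqrt2>3.82$, we get the separation.

\begin{corollary}
For $m\in\{2,3\}$,
$$
 \liminf_{n\to\infty}\frac{\sat(Q_n,Q_m)}{2^n}>\lim_{n\to\infty}\frac{\ssat(Q_n,Q_m)}{2^n}.
$$
\end{corollary}

We do not prove that $\sat(Q_n,Q_2)/2^n$ converges. However, we can relate the remaining gap to a Tur\'an-type problem. Let $D(k)$ be the maximum average degree of a $Q_2$-free subgraph of $Q_k$, not necessarily spanning, and set
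$$
 \theta=\limsup_{k\to\infty}\frac{D(k)}{k}.
$$
Two consecutive middle layers of $Q_k$ show that $\theta\geq 1/2$. The assertion $\theta=1/2$ is a strengthening of the conjecture of Erd\H{o}s~\cite{Erdos} that a $Q_2$-free subgraph of $Q_k$ has at most $(1/2+o(1))|E(Q_k)|$ edges.

\begin{theorem}
We have
$$
 \sat(Q_n,Q_2)\geq\left(\left(\frac{1}{\sqrt\theta}+\frac{1}{\sqrt2}\right)^2-o(1)\right)2^n.
$$
In particular, if $\theta=1/2$, then $\sat(Q_n,Q_2)=(9/2+o(1))2^n$.
\label{th:theta}
\end{theorem}

All our lower bounds follow from one counting inequality, which we prove in Section~\ref{sc:main}. In Section~\ref{sc:lower}, we derive from it the lower bounds in Theorems~\ref{th:ssat} and~\ref{th:sat}. The constructions are given in Section~\ref{sc:upper}, and Theorem~\ref{th:theta} is proved in Section~\ref{sc:theta}.

\section{The counting inequality}
\label{sc:main}

Let $m\in\{2,3\}$, and let $G\subset Q_n$ be $Q_m$-semisaturated. All the lower bounds that we claim are smaller than $7\cdot2^n$, so we assume that $|E(G)|\leq7\cdot2^n$. Call a vertex a {\it hub} if its degree in $G$ is at least $\sqrt n$. The set $U$ of hubs satisfies
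$$
 |U|\leq 14\cdot 2^n/\sqrt n=o(2^n).
$$

We will see that almost every missing edge is completed to a copy of $Q_m$ with the help of parallel edges that join two hubs. An edge between hubs can serve many missing edges, one for each direction. But the directions that lead from its ends to other hubs are unavailable for this. Thus there is a trade-off between the number of edges inside $U$ and the number of edges leaving $U$.

Every $4$-cycle of $Q_n$ is a $2$-dimensional subcube, and hence every copy of $Q_m$ in $Q_n$ is a subcube. For each $f=\{x,y\}\in E(Q_n)\setminus E(G)$, fix an $m$-dimensional subcube that contains $f$ and has all its other edges in $G$. The $m-1$ directions of this subcube other than that of $f$ are the {\it colours} of $f$. If $a$ is a colour of $f$, then $G$ contains the three edges
\begin{equation}
 \{x,x+e_a\},\qquad\{y,y+e_a\},\qquad f+e_a:=\{x+e_a,y+e_a\}.
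\label{eq:three}
\end{equation}
Call $f$ {\it good} if neither of its ends is a hub and, for each colour $a$ of $f$, both ends of $f+e_a$ are hubs.

\begin{claim}
All but $o(n2^n)$ edges of $Q_n$ are good.
\label{cl:good}
\end{claim}

\begin{proof}
At most $|E(G)|+n|U|=o(n2^n)$ edges belong to $G$ or meet $U$. Any other edge $f$ that is not good has a colour $a$ such that $f+e_a$ has an end outside $U$. By (\ref{eq:three}), $a$ is the direction of an edge of $G$ at this end. So, given $f+e_a\in E(G)$, there are fewer than $\sqrt n$ choices of $a$. Hence there are at most $\sqrt n\,|E(G)|=o(n2^n)$ such edges $f$.
\end{proof}

For $a\in[n]$, let $H_a$ be the graph formed by the good edges that have colour $a$. Its translate by $e_a$ is a subgraph of $G[U]$. In particular,
\begin{equation}
 \text{if $G$ is $Q_m$-free, then every $H_a$ is $Q_m$-free.}
\label{eq:free}
\end{equation}
Let $S_a(x)$ be the set of directions of the edges of $H_a$ at $x$, and set
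$$
 \beta_a(x)=\frac{|S_a(x)|}{n},\qquad
 \kappa(x)=|\{a:\,S_a(x)\neq\varnothing\}|,\qquad
 s(x)=\sum_{a=1}^n\beta_a(x).
$$
Each good edge has $m-1$ colours, so $s(x)\leq m-1$ for every $x$. By Claim~\ref{cl:good}, the average of $s(x)$ is $m-1-o(1)$. Therefore, there is $\eta=o(1)$ such that all but $o(2^n)$ vertices satisfy $s(x)\geq m-1-\eta$. We call these vertices {\it typical}.

For $f\in E(H_a)$, set
$$
 T(f,a)=\{b\in[n]:\,f+e_a+e_b\in E(H_b)\},\qquad w(f,a)=\frac{|T(f,a)|}{n}.
$$
Thus $|T(f,a)|$ is the number of good edges served by $f+e_a$. Since $a\in T(f,a)$, we have $w(f,a)>0$.

\begin{lemma}
We have
\begin{equation}
 |E(G)|\geq\sum_{x\in V(Q_n)}\kappa(x)+\frac1n\sum_{a=1}^n\sum_{f\in E(H_a)}\frac{1}{w(f,a)}.
\label{eq:count}
\end{equation}
Moreover, for every $f=\{x,y\}\in E(H_a)$,
\begin{equation}
 w(f,a)\leq 1-\frac{|S_a(x)\cup S_a(y)|}{n}.
\label{eq:load}
\end{equation}
\label{lm:main}
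\end{lemma}

\begin{proof}
If $S_a(x)\neq\varnothing$, then $x\notin U$, $x+e_a\in U$, and these two vertices are adjacent in $G$. So the first sum in (\ref{eq:count}) is at most the number of edges of $G$ with exactly one end in $U$.

For $f\in E(H_a)$, the edge $h=f+e_a$ belongs to $G[U]$. The set $T(f,a)$ depends only on $h$, and its size is the number of pairs $(f',b)$ with $f'\in E(H_b)$ and $f'+e_b=h$. Together, these pairs contribute exactly $1$ to the second term of (\ref{eq:count}). Hence this term is at most $|E(G[U])|$, which proves (\ref{eq:count}).

If $b\in T(f,a)$, then $x+e_a+e_b$ is an end of a good edge, so it is not a hub. If $b\in S_a(x)$, then $x+e_b$ is an end of an edge of $H_a$, so $x+e_b+e_a$ is a hub. Thus $T(f,a)$ is disjoint from $S_a(x)$, and likewise from $S_a(y)$. This gives (\ref{eq:load}).
\end{proof}

\section{Lower bounds for squares and cubes}
\label{sc:lower}

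\subsection{Semisaturated graphs}

Here we prove the lower bounds in Theorem~\ref{th:ssat}. Split the contribution of each pair $(f,a)$ in (\ref{eq:count}) equally between the two ends of $f$. By (\ref{eq:load}), $0<w(f,a)\leq1-\beta_a(x)$ for each end $x$. Therefore, $|E(G)|\geq\sum_x\varphi(x)$, where
$$
 \varphi(x)=\kappa(x)+\sum_{a=1}^n\frac{\beta_a(x)}{2(1-\beta_a(x))}.
$$
Let $x$ be typical, and write $\kappa=\kappa(x)$, $s=s(x)$. Since every $\beta_a(x)$ is less than $1$, we have $\kappa>s$, and so $\kappa\geq m-1$ for large $n$. By the convexity of $t/(1-t)$ on $[0,1)$,
$$
 \varphi(x)\geq\kappa+\frac{\kappa s}{2(\kappa-s)}.
$$
Recall that $s=m-1-o(1)$. If $\kappa=m-1$, then the right-hand side tends to infinity. The remaining cases are as follows.
\begin{itemize}
\item Let $m=2$. For $\kappa=2$, the right-hand side tends to $3$. For $\kappa\geq3$, it is at least $3$.
\item Let $m=3$. For $\kappa=3,4,5$, it tends to $6$, $6$, $20/3$ respectively. For $\kappa\geq6$, it is at least $6$.
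\end{itemize}
Summing over the typical vertices, we get $|E(G)|\geq(3-o(1))2^n$ for $m=2$ and $|E(G)|\geq(6-o(1))2^n$ for $m=3$. $\Box$

\subsection{Saturated graphs}
\label{sc:saturated}

Here we prove the lower bounds in Theorem~\ref{th:sat}, so let $G$ be $Q_m$-free. Let $N$ be the number of ordered triples $(x,y,a)$ with $\{x,y\}\in E(H_a)$. Then
$$
 N=n\sum_x s(x)=(m-1-o(1))n2^n.
$$
Choose such a triple uniformly at random, and set
$$
 \beta=\beta_a(x),\qquad\gamma=\frac{|S_a(x)\cap S_a(y)|}{n},\qquad z=\E\beta,\qquad\bar w=\E\,w(\{x,y\},a).
$$
The distribution is symmetric in $x$ and $y$, so (\ref{eq:load}) gives
\begin{equation}
 \bar w\leq1-2z+\E\gamma.
\label{eq:wbar}
\end{equation}
By Jensen's inequality, the second term in (\ref{eq:count}) is at least $N/(2n\bar w)$. Since $|E(G)|\leq7\cdot2^n$, it follows that $\bar w$ is bounded away from $0$, and
\begin{equation}
 \frac{|E(G)|}{2^n}\geq\frac{1}{2^n}\sum_x\kappa(x)+\frac{m-1}{2\bar w}-o(1).
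\label{eq:averaged}
\end{equation}

\begin{claim}
$2^{-n}\sum_x\kappa(x)\geq2m+1-6z-o(1)$.
\label{cl:kappa}
\end{claim}

\begin{proof}
Let $x$ be typical. Since $\kappa(x)$ is an integer, $(\kappa(x)-m)(\kappa(x)-m-1)\geq0$. By the Cauchy--Schwarz inequality, $\sum_a\beta_a(x)^2\geq s(x)^2/\kappa(x)$. Hence
$$
 \kappa(x)\geq2m+1-\frac{m(m+1)}{\kappa(x)}\geq2m+1-\frac{m(m+1)}{(m-1)^2}\sum_a\beta_a(x)^2-o(1).
$$
Now sum over the typical vertices and use
$$
 \sum_x\sum_a\beta_a(x)^2=\frac{Nz}{n}\leq(m-1)z2^n.
$$
The claim follows, as $m(m+1)/(m-1)=6$ for both $m=2$ and $m=3$.
\end{proof}

The absence of $Q_m$ forces the sets $S_a(x)$ and $S_a(y)$ at the two ends of an edge to differ on average. This is what makes saturation more expensive than semisaturation.

\begin{claim}
The following bounds hold.
\begin{enumerate}
\item If $m=2$, then $\bar w\leq1-\frac32z+o(1)$.
\item If $m=3$, then $\bar w\leq1-z-\frac19z^2+o(1)$.
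\end{enumerate}
\label{cl:free}
\end{claim}

\begin{proof}
Let $m=2$. Fix $x$, $a$ and distinct $i,j\in S_a(x)$. By (\ref{eq:free}), at most one of the relations $j\in S_a(x+e_i)$ and $i\in S_a(x+e_j)$ holds. Therefore,
$$
 \sum_{i\in S_a(x)}|S_a(x)\cap S_a(x+e_i)|\leq\binom{|S_a(x)|}{2}+|S_a(x)|.
$$
Summing over $x$ and $a$, we get $\E\gamma\leq\frac z2+\frac1{2n}$. It remains to apply (\ref{eq:wbar}).

Let $m=3$. For a colour $a$ and a $3$-dimensional subcube $R$, let $X$ be the set of vertices of degree $3$ in $H_a[R]$. Let $\partial X$ be the set of edges of $R$ with exactly one end in $X$. By (\ref{eq:free}), some edge of $R$ is missing from $H_a$, so $|X|\leq6$. In $Q_3$, we have $|\partial X|\geq3$ when $1\leq|X|\leq4$, and $|\partial X|\geq4$ when $|X|\in\{5,6\}$. In every case, $|\partial X|\geq\frac23|X|$. Sum this inequality over $a$ and $R$, and count both sides by the triples $(x,y,a)$ with $x\in X$ and $y\in R$:
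$$
 \sum_{(x,y,a)}\left[\binom{|S_a(x)|-1}{2}-\binom{|S_a(x)\cap S_a(y)|-1}{2}\right]
 \geq\frac23\cdot\frac13\sum_{(x,y,a)}\binom{|S_a(x)|-1}{2}.
$$
Thus $\E(\beta^2-\gamma^2)\geq\frac29\E\beta^2-o(1)\geq\frac29z^2-o(1)$. Since $0\leq\gamma\leq\beta\leq1$, we have $\beta^2-\gamma^2\leq2(\beta-\gamma)$. Hence $\E\gamma\leq z-\frac19z^2+o(1)$, and we apply (\ref{eq:wbar}) again.
\end{proof}

We now combine (\ref{eq:averaged}) with Claims~\ref{cl:kappa} and~\ref{cl:free}. For $m=2$,
$$
 \frac{|E(G)|}{2^n}\geq5-6z+\frac1{2\bar w}-o(1)\geq1+4\bar w+\frac1{2\bar w}-o(1)\geq1+2\sqrt2-o(1).
$$
For $m=3$, we use the inequality $1/\bar w\geq4.6-5.29\bar w$, which is equivalent to $(1-2.3\bar w)^2\geq0$. It gives
$$
 \frac{|E(G)|}{2^n}\geq7-6z+\frac1{\bar w}-o(1)\geq6.31-0.71z+0.58z^2-o(1).
$$
The minimum of the last quadratic is $6.31-0.71^2/2.32>6.092$. $\Box$

\section{Upper bounds}
\label{sc:upper}

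We use the following theorem of Kabatyanskii and Panchenko~\cite{KP}: as $t\to\infty$ through all integers, $Q_t$ has a dominating set of size $(1+o(1))2^t/t$. The idea of building sparse saturated graphs around dominating sets in several blocks of coordinates is due to Johnson and Pinto~\cite{JP}.

Given a partition of $[n]$ into blocks $A_g$, we write $x_g$ for the restriction of a vertex $x$ to $A_g$. We denote by $C_g$ a dominating set of the above size in the cube on $A_g$.

\subsection{The upper bound in Theorem~\ref{th:ssat}}

Split $[n]$ into $m$ blocks whose sizes differ by at most $1$. Let $G$ consist of all edges of $Q_n$ that meet the set
$$
 W=\{x:\,x_g\in C_g\text{ for some }g\}.
$$
For a fixed $g$, there are $(m+o(1))2^n/n$ vertices with $x_g\in C_g$. They meet at most $(1+o(1))2^n$ edges with directions in $A_g$. Any other edge meeting these vertices has both ends among them, so there are $\left(\frac{m-1}{2}+o(1)\right)2^n$ such edges. Hence
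$$
 |E(G)|\leq\left(\frac{m(m+1)}{2}+o(1)\right)2^n,
$$
and the constant equals $3$ for $m=2$ and $6$ for $m=3$.

Let $\{x,y\}\notin E(G)$ be an edge of $Q_n$ with direction in $A_h$. For each $g\neq h$, we have $x_g=y_g\notin C_g$, so some direction $a_g\in A_g$ leads from $x_g$ into $C_g$. The edge $\{x,y\}$ and these $m-1$ directions span an $m$-dimensional subcube. All its vertices except $x$ and $y$ lie in $W$, so all its other edges belong to $G$. Thus $G$ is $Q_m$-semisaturated. $\Box$

\subsection{The upper bound in Theorem~\ref{th:sat}}

We construct a $Q_2$-free graph $G_0$ with at most $(9/2+o(1))2^n$ edges, and then show that only $o(2^n)$ edges can be added to it without creating a $4$-cycle.

Split $[n]$ into three blocks $A_g$, $g\in\mathbb{Z}_3$, whose sizes $n_g$ differ by at most $1$. In the cube on $A_g$, select one edge into $C_g$ from each vertex outside $C_g$. Call an edge of this cube {\it spare} if it meets $C_g$ and is not selected. The number of spare edges is at most
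$$
 n_g|C_g|-(2^{n_g}-|C_g|)=o(2^{n_g}).
$$
Let $Y_g$ be the set of vertices outside $C_g$ that have at least two neighbours in $C_g$. Each of them is an end of a spare edge, so $|Y_g|=o(2^{n_g})$.

Partition $V(Q_n)$ as follows. Let $L$ consist of the vertices $x$ with $x_g\notin C_g$ for all $g$. Let $V_g$ consist of those with $x_g\in C_g$ and $x_h\notin C_h$ for $h\neq g$. Let $Z$ consist of the remaining vertices. Then $|V_g|=O(2^n/n)$ and $|Z|=O(2^n/n^2)$. For $x\in L$, let $x^g\in V_g$ be obtained from $x$ by moving $x_g$ along its selected edge.

Next, we label the edges of $Q_n$. Consider an edge with direction in $A_h$, and take its end with fewer ones. The label of the edge is $h+1$ if this end has an even number of ones, and $h-1$ otherwise. The labelling has the following property.
\begin{itemize}
\item[$(*)$] If two opposite edges of a $4$-cycle have their direction in $A_h$, then one of them has label $h+1$ and the other has label $h-1$.
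\end{itemize}
Let $G_0$ consist of
\begin{itemize}
\item the edges $\{x,x^g\}$, for all $x\in L$ and $g\in\mathbb{Z}_3$;
\item the edges with label $g$ and both ends in $V_g$, for all $g\in\mathbb{Z}_3$.
\end{itemize}
There are at most $3\cdot2^n$ edges of the first kind. By $(*)$, exactly half of the edges in each subcube $\{x:\,x_g=c\}$ have label $g$. So the number of edges of the second kind is at most
$$
 \sum_{g\in\mathbb{Z}_3}|C_g|(n-n_g)2^{n-n_g-2}=\left(\frac32+o(1)\right)2^n.
$$

The graph $G_0$ is $Q_2$-free. Indeed, a $4$-cycle through $x\in L$ would contain $x^g$ and $x^h$ for some $g\neq h$. Its fourth vertex would then lie in $Z$, but all vertices of $Z$ are isolated in $G_0$. A $4$-cycle avoiding $L$ would lie in a single $V_g$ and have all labels equal to $g$, contrary to $(*)$.

Extend $G_0$ to a maximal $Q_2$-free subgraph $G$ of $Q_n$. Then $G$ is $Q_2$-saturated, and the following claim finishes the proof of Theorem~\ref{th:sat}.

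\begin{claim}
$|E(G)\setminus E(G_0)|=o(2^n)$.
\end{claim}

\begin{proof}
First, $G$ has no edges inside $L$. To see this, let $x,y\in L$ be adjacent in $Q_n$ in a direction from $A_h$. Let $g$ be the element of $\mathbb{Z}_3$ that differs both from $h$ and from the label of $\{x,y\}$. Since $x_g=y_g$, the vertices $x,x^g,y^g,y$ form a $4$-cycle in $Q_n$. By $(*)$, the edge $\{x^g,y^g\}$ has label $g$. So all edges of this cycle other than $\{x,y\}$ belong to $G_0$, and $\{x,y\}\notin E(G)$.

At most $n|Z|=o(2^n)$ edges meet $Z$. Also, only $o(2^n)$ edges of $Q_n$ project onto a spare edge in the block containing their direction. The latter include all edges between $L$ and $V_g$ that are not in $G_0$, and all edges inside $V_g$ with directions in $A_g$. There are no edges of $Q_n$ between $V_g$ and $V_h$ for $g\neq h$.

It remains to count, for fixed $g\neq h$, the new edges inside $V_g$ with directions in $A_h$. For $u\in V_g$, let $J(u)$ be the set of directions of such edges at $u$. None of these edges has label $g$. Take distinct $i,j\in J(u)$, and let $v=u+e_i+e_j$. By $(*)$, both $\{u+e_i,v\}$ and $\{u+e_j,v\}$ have label $g$. If $v\in V_g$, then both belong to $G_0$, and $G$ contains a $4$-cycle. Hence $v\notin V_g$. As $v$ agrees with $u$ outside $A_h$, this means that $v_h\in C_h$.

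Consequently, if $|J(u)|\geq3$, then $(u+e_i)_h\in Y_h$ for every $i\in J(u)$. The number of edges in question is therefore at most
$$
 2|V_g|+n\,|\{x:\,x_g\in C_g,\ x_h\in Y_h\}|
 =2|V_g|+n2^n\cdot\frac{|C_g|}{2^{n_g}}\cdot\frac{|Y_h|}{2^{n_h}}=o(2^n).
$$
\end{proof}

\section{Proof of Theorem~\ref{th:theta}}
\label{sc:theta}

Let $G$ be a $Q_2$-saturated graph with the minimum number of edges. We use the notation of Sections~\ref{sc:main} and~\ref{sc:saturated} with $m=2$, so that every good edge has exactly one colour. In Lemma~\ref{lm:main}, we saw that $H_a$ avoids the directions from $T(f,a)$ at the two ends of $f$. We now show that it almost always avoids them on the whole component of $f$ in a random subcube of bounded dimension.

Fix $\varepsilon>0$. By the definition of $\theta$, we can fix an integer $k\geq\max\{2,1/\varepsilon\}$ such that
\begin{equation}
 D(j)\leq\theta j+\varepsilon k\quad\text{for all }j\leq k.
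\label{eq:D}
\end{equation}
Let $\mathcal{P}$ be the set of pairs $(f,R)$, where $f$ is a good edge and $R$ is a $k$-dimensional subcube containing $f$. By Claim~\ref{cl:good},
\begin{equation}
 |\mathcal{P}|=(1-o(1))\,n2^{n-1}\binom{n-1}{k-1}=(1-o(1))\,k2^{n-1}\binom nk.
\label{eq:P}
\end{equation}
For $(f,R)\in\mathcal{P}$, let $a$ be the colour of $f$, and let $I(f,R)$ be the set of directions used by the component of $H_a[R]$ that contains $f$.

\begin{claim}
For large $n$, the average of $|I(f,R)|$ over $\mathcal{P}$ is at most $(1-\bar w+2\varepsilon)k$.
\label{cl:I}
\end{claim}

\begin{proof}
By the proof of Lemma~\ref{lm:main}, $T(f,a)$ does not contain the direction of $f$. Given $f$, the other $k-1$ directions of $R$ form a uniformly random subset of the remaining $n-1$ directions. So, on average, at least $(k-1)\bar w$ directions of $R$ belong to $T(f,a)$.

Let us count the triples $(f,R,b)$ with $b\in T(f,a)\cap I(f,R)$. Direction $b$ splits $R$ into two $(k-1)$-dimensional subcubes $R'$ and $R'+e_b$, where $f\subset R'$. Since $b\in I(f,R)$, some edge of $H_a$ has an end $v$ in $R'+e_b$. Then $v+e_a$ is a hub, and so the subcube
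$$
 R''=R'+e_a+e_b
$$
meets $U$. Since $b\in T(f,a)$, the edge $f''=f+e_a+e_b$ of $R''$ is good and has colour $b$. The triple $(f,R,b)$ is determined by $R''$, $f''$ and $a$. Hence the number of triples is at most
$$
 |U|\binom{n}{k-1}\cdot k2^k\cdot n=o(n^k2^n)=o(|\mathcal{P}|).
$$
Thus the average of $|I(f,R)|$ is at most $k-(k-1)\bar w+o(1)\leq(1-\bar w)k+1+o(1)$. The claim follows, since $\varepsilon k\geq1$.
\end{proof}

Consider a component of $H_a[R]$ with $\ell\geq1$ edges and direction set $I$. It lies in a subcube of dimension $|I|$, and it is $Q_2$-free by (\ref{eq:free}). By (\ref{eq:D}), it has at least $2\ell/(\theta|I|+\varepsilon k)$ vertices. On the other hand, a vertex $x$ lies in $\binom nk$ subcubes $R$, and in each of them it belongs to at most $\kappa(x)$ such components. Therefore,
$$
 \binom nk\sum_x\kappa(x)\geq\sum_{(f,R)\in\mathcal{P}}\frac{2}{\theta|I(f,R)|+\varepsilon k}.
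$$
By Jensen's inequality, (\ref{eq:P}), Claim~\ref{cl:I} and the bound $\theta\leq1$,
$$
 \frac1{2^n}\sum_x\kappa(x)\geq\frac{1-o(1)}{\theta(1-\bar w)+3\varepsilon}.
$$
Substituting this into (\ref{eq:averaged}) and applying the Cauchy--Schwarz inequality, we obtain
$$
 \frac{|E(G)|}{2^n}\geq\frac{1/\theta}{1-\bar w+3\varepsilon/\theta}+\frac{1/2}{\bar w}-o(1)
 \geq\frac{\left(\theta^{-1/2}+2^{-1/2}\right)^2}{1+3\varepsilon/\theta}-o(1).
$$
Since $\varepsilon$ is arbitrary, the first statement of Theorem~\ref{th:theta} follows. For $\theta=1/2$, the constant equals $(\sqrt2+1/\sqrt2)^2=9/2$, which matches the upper bound in Theorem~\ref{th:sat}. $\Box$

\end{document}
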